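\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{BE}{Basic Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\GC}{\mathbb G}
\newcommand{\KC}{\mathbb K}
\newcommand{\HC}{\mathbb H}
\newcommand{\NC}{\mathbb N}
\newcommand{\BC}{\mathbb B}
\newcommand{\LC}{\mathbb L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
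\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\wXi}{\widetilde\Xi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Convexity of the crown and extended tubes]{Convexity of the crown and extended tubes over real bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/K$ be a Riemannian symmetric space of noncompact type with crown $\Xi\subset\GC/\KC$. We prove that the crown is geodesically convex, both in $\GC/\KC$ and when viewed in $G\backslash\GC$. From this we determine the subgroups $H\subset G$ for which the Bargmann--Hall--Wightman lemma holds on $\Xi^N$, and we prove for them that the extended crown $\HC\cdot\Xi^N$ is Stein. For reductive $\HC$ it is saturated for the quotient of invariant theory. As a consequence, the extended future tube conjecture holds for every real bounded symmetric domain, in particular for the tube over every symmetric cone, and for every connected algebraic subgroup of the Lorentz group. We also find the Jost points of the extended crown.
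\end{abstract}
\keywords{Crown, real bounded symmetric domains, extended future tube, orbit convexity, wedge domains}
\subjclass[2020]{Primary 32M05, 32M15; Secondary 22E46, 32D05, 53C35}
\maketitle

\section*{Introduction}

\noindent
Bargmann, Hall and Wightman found in 1957 that invariance under a noncompact real group can force a holomorphic function to extend \cite{HW57}. They considered Lorentz invariant functions of $N$ points of the future tube $T\subset\C^n$, and showed that these have a single valued continuation to the extended tube $\SO(n,\C)\cdot T^N$. That they cannot all be continued further was the extended future tube conjecture, which stayed open for forty years; see \cite{Z02}.

Now $T$ is a Hermitian symmetric space, and the Lorentz group is, up to dilations, the group of one of its real forms. The question therefore belongs to the theory of real bounded symmetric domains and their enlargements. \'Olafsson and Stanton \cite{OS20} relate these enlargements to the crown, and continue orbit maps and matrix coefficients to them. Here we look for the natural domain of the invariants of any number of points, for every real bounded symmetric domain and for every crown. We first list five known statements, each followed by what we prove in its place. Exact definitions are given in the text.

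Let $G$ be a semisimple real form, without compact factors, of a simply connected complex group $\GC$. Let $\wXi=G\exp(i\Omega)\KC$ be the crown of $G$, and $\Xi=\wXi/\KC$ the crown of $G/K$. Let $\HC\subset\GC$ be a closed connected complex subgroup stable under conjugation with respect to $G$, and put $H=\HC\cap G$. The case $H=G$ is included, and all actions on products are diagonal.

From Drury \cite{D15} we have, for the geometric mean of two matrices,
\begin{equation}\tag{a}
\Re A>0,\ \Re B>0\ \Longrightarrow\ \Re(A\#B)>0 .
\end{equation}
No such positivity describes the crown of a general group. Nevertheless,
\begin{equation}\tag{a$'$}
\wXi/\KC\subset\GC/\KC\ \text{ and }\ G\backslash\wXi\subset G\backslash\GC\ \text{ are geodesically convex.}
\end{equation}

From \cite{HW57,J65,HS04} we have the lemma behind the continuation,
\begin{equation}\tag{b}
\{g\in\SO(n,\C)\mid g\cdot z\in T^N\}\ \text{ is connected for } z\in T^N .
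\end{equation}
From (a$'$) we obtain
\begin{equation}\tag{b$'$}
H\backslash\{h\in\HC\mid h\cdot z\in\Xi^N\}\ \text{ is connected for } z\in\Xi^N,
\end{equation}
if and only if $\HC$ is stable, in a sense made precise in \S3, under the principal logarithm of $\GC$. We call such subgroups \emph{logarithmic}. Among them are $\GC$, its symmetric subgroups and its unipotent subgroups.

From Zhou \cite{Z98} and Heinzner \cite{He98} for $n=4$, and from Heinzner and Sch\"utzdeller \cite{HS04} for all $n$, we have
\begin{equation}\tag{c}
\SO(n,\C)\cdot T^N\ \text{ is a domain of holomorphy.}
\end{equation}
Kukol \cite{Ku26} recently proved the same for the unipotent subgroups of the Lorentz group. We show that
\begin{equation}\tag{c$'$}
\HC\cdot\Xi^N\ \text{ is Stein for every logarithmic } \HC .
\end{equation}

Also from \cite{HS04} we have
\begin{equation}\tag{d}
\SO(n,\C)\cdot T^N\ \text{ is saturated for the invariant polynomials,}
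\end{equation}
and correspondingly
\begin{equation}\tag{d$'$}
\HC\cdot\Xi^N\ \text{ is saturated for every reductive } \HC .
\end{equation}

Finally, from Jost \cite{J65} we have, for real $x_1,\dots,x_N$,
\begin{equation}\tag{e}
(x_j)\in\SO(n,\C)\cdot T^N\iff\text{the $x_j$ lie in one Rindler wedge.}
\end{equation}
For points of a noncompactly causal symmetric space in the boundary of $\Xi$ we get
\begin{equation}\tag{e$'$}
(x_j)\in\GC\cdot\Xi^N\iff\text{the $x_j$ lie in one wedge domain.}
\end{equation}

The known proofs of (b)--(e) use normal forms and inequalities special to Lorentz geometry. There is a general theory for compact groups \cite{He91}. For noncompact groups the general criteria \cite{L85,He98} take a statement such as (b) as a hypothesis. The new ingredient here is (a$'$), whose proof does not use classification. The passage from it to (c$'$) is by the minimum principle of Kiselman and Loeb \cite{Ki78,L85}, as in the work of Zhou and Heinzner.

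The paper is arranged as follows. In \S1 we prove convexity for the crown of a complex group, and in \S2 we obtain (a$'$) by taking fixed points of two involutions. Statements (b$'$), (c$'$) and (d$'$) are the content of \S3, \S4 and \S5. In \S6 we carry them over to all real bounded symmetric domains. There we recover (b), (c) and the theorem of \cite{Ku26} on $T^N$, and extend (c) to all symmetric cones and to all connected algebraic subgroups of the Lorentz group. We prove (e$'$) in \S7. The appendix shows how to recognize logarithmic subgroups.

\section{The Crown: Complex Case}

\subsection{Notation}\hfill

Let $\GC$ be a connected, simply connected, complex semisimple Lie group. Let $\sigma$ be an antiholomorphic involution such that $G=\GC^\sigma$ has no compact factors. Let $\theta$ be the holomorphic extension of a Cartan involution of $G$, with $\fg=\fk\oplus\fp$, $K=G^\theta$ and $\KC=\GC^\theta$. As $\GC$ is simply connected, the fixed groups of its involutions are connected. We use the same letter for an automorphism and its differential. Put $g^*=\sigma\theta(g)^{-1}$, so that $U=\{g\mid g^*=g^{-1}\}$ is a compact real form.

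For $X\in\fg^\C$ let $\|X\|$ be the spectral radius of $\ad X$. Let $\fa\subset\fp$ be maximal abelian, let $o=e\KC$, and set
\[
\Omega=\{X\in\fa\mid\|X\|<\pi/2\},\qquad \wXi=G\exp(i\Omega)\KC,\qquad \Xi=\wXi\cdot o .
\]
Write $G=N_0AK$ for an Iwasawa decomposition and $\NC_0$ for the complexification of $N_0$. We collect the results on the crown that we take as known.

\begin{theorem}\label{known}\hfill
\begin{enumerate}
\item {\rm\cite{AG90}} $\wXi$ is open in $\GC$.
\item {\rm\cite{KS04,Hu02,Ma03}} There is a holomorphic map $\ell:\Xi\to\fa^\C$ with $\ell(o)=0$ and $z\in\NC_0\exp(\ell(z))\cdot o$ for all $z\in\Xi$.
\item {\rm\cite[Thm.~A]{GK02a}} For $g\in G$ and $X\in\Omega$, the element $\Im\ell(g\exp(iX)\cdot o)$ lies in the convex hull of the Weyl group orbit of $X$.
\item {\rm\cite[Thm.~3.1]{KS04}, \cite[\S1]{KS05}} If $v$ is a $K$-finite vector in an irreducible Banach representation $\pi$ of $G$, then $g\mapsto\pi(g)v$ extends to a $G$-equivariant holomorphic map on $\wXi$.
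\end{enumerate}
\end{theorem}

\subsection{Structure theory}\hfill

Let $\fj\supset\fa$ be maximal abelian in $i\fu$. Choose positive roots of $\fj$ in $\fg^\C$ compatibly with a positive system for $\fa$. Let $\cW$ be the Weyl group, $\NC^\pm$ the corresponding unipotent groups, and $\BC=\exp(\fj^\C)\NC^+$. For a dominant integral weight $\lambda$ let $V_\lambda$ be the irreducible module, with a $U$-invariant inner product linear in the first variable, and let $v_\lambda$ be a highest weight vector of norm one. Set
\[
\Omega_c=\{X\in\fj\mid\|X\|<\pi/2\},\qquad
\cC=\{g\exp(2iX)g^*\mid g\in\GC,\ X\in\Omega_c\}.
\]

Regard $\GC$ as a real group. Its complexification is $\GC\times\GC$ by $g\mapsto(g,(g^*)^{-1})$, and that of $U$ is the diagonal. The map $(g_1,g_2)\mapsto g_1g_2^{-1}$ identifies the complexification of $\GC/U$ with $\GC$, and the crown of $\GC/U$ with $\cC$. Apply Theorem \ref{known} with $N_0=\NC^-$. It says that the connected set $\cC$ is open and carries a holomorphic map $L:\cC\to\fj^\C$, with $L(e)=0$, such that
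\begin{equation}\label{L}
x\in\NC^-\exp(2L(x))\NC^+,\qquad \Im L(g\exp(2iX)g^*)\in\operatorname{conv}(\cW X).
\end{equation}
In particular,
\begin{equation}\label{coef}
\langle xv_\lambda,v_\lambda\rangle=e^{2\lambda(L(x))}\neq0 .
\end{equation}
By continuity $L(\exp 2iX)=iX$ for $X\in\Omega_c$, and $\Im L(b^*xb)=\Im L(x)$ for $b\in\BC$. Since $\GC=U\BC$ we may define
\begin{equation}\label{F}
F_\lambda(x)=\max_{u\in U}\lambda(\Im L(u^*xu))=\max_{g\in\GC}\lambda(\Im L(g^*xg)).
\end{equation}
This is a continuous plurisubharmonic function on $\cC$. By \eqref{L} we have $F_\lambda(g\exp(2iX)g^*)=\lambda(X)$ for dominant $X$. Let $F$ be the maximum of the $F_\beta$, where $\beta$ runs over the highest roots of the simple ideals. Then $F(g\exp(2iX)g^*)=\|X\|$.

\begin{lemma}\label{proper}
Let $c<\pi/2$. The map $(g,X)\mapsto g\exp(2iX)g^*$ from $\GC\times\{X\in\fj\mid\|X\|\le c\}$ to $\GC$ is proper. In particular, $\{F\le c\}$ is closed in $\GC$.
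\end{lemma}

\begin{proof}
Let $\lambda$ be a fundamental weight. We have $\GC v_\lambda=\C^*Uv_\lambda$. By \eqref{coef} and compactness there is $m>0$ with $|\langle\exp(2iX)v,v\rangle|\ge m|v|^2$ for all $v\in\GC v_\lambda$ and $\|X\|\le c$. For $x=g\exp(2iX)g^*$ this gives $|\langle xv,v\rangle|\ge m|g^*v|^2$. These vectors $v$ span $V_\lambda$. So if $x$ stays bounded, then $g^*$ stays bounded in every fundamental representation, hence in $\GC$.
\end{proof}

\subsection{The principal logarithm}\hfill

Set
\[
\cU=\{Y\in\fg^\C\mid |\Im\mu|<2\pi\text{ for every eigenvalue $\mu$ of }\ad Y\},\qquad\cV=\exp\cU .
\]
The next lemma is classical, cf.\ \cite{LT66}. Recall that the closed alcove, the set of dominant $X\in\fj$ with $\|X\|\le1$, meets each orbit of the affine Weyl group exactly once. The stabilizer of a point is generated by the reflections that fix it.

\begin{lemma}\label{log}
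The set $\cV$ is open and $\exp:\cU\to\cV$ is biholomorphic. An element lies in $\cV$ if and only if its semisimple part does. In particular, $\cV$ contains the closure of each of its conjugacy classes.
\end{lemma}

\begin{proof}
For $Y\in\cU$ no eigenvalue of $\ad Y$ is a nonzero multiple of $2\pi i$, so $\exp$ is locally biholomorphic at $Y$. Let $\exp Y=\exp Y'$ with $Y,Y'\in\cU$. By the Jordan decomposition the nilpotent parts agree and $\exp Y_s=\exp Y_s'$. The centralizer of $Y_s$ is the fixed space of $\Ad(\exp Y_s)$, so it contains $Y'_s$. We may thus assume $Y_s,Y_s'\in\fj^\C$. As $\GC$ is simply connected, $Y_s'-Y_s=2\pi iq$ with $q$ in the coroot lattice.

Put $X=\Im Y_s/2\pi$. Then $\|X\|<1$ and $\|X+q\|<1$. Choose $w,w'\in\cW$ with $wX$ and $w'(X+q)$ dominant. These two points of the alcove coincide, so the map $Z\mapsto w'(w^{-1}Z+q)$ fixes $wX$. The stabilizer of $wX$ lies in $\cW$, because $\|wX\|<1$. Hence $q=0$.

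If $Y\in\cU$ then $Y_s\in\cU$. Conversely, $\cV$ is open and invariant under conjugation, and the semisimple part of $x$ lies in the closure of the class of $x$. Finally, all elements of that closure have conjugate semisimple parts.
\end{proof}

We write $\log:\cV\to\cU$ for the inverse. Relatives of the next lemma are the doubled domain of the spherical functions \cite{KS05,KO08} and the bound for the eigenvalues of a product of sectorial matrices \cite{WCKQ20}.

\begin{lemma}\label{quot}
If $x,y\in\cC$ then $x^{-1}y\in\cV$.
\end{lemma}

\begin{proof}
Replacing $x,y$ by $g^*xg,\,g^*yg$ conjugates $x^{-1}y$. So we may assume $x^{-1}y=tn$ with $t\in\exp\fj^\C$ and $n\in\NC^+$. Comparing the decompositions \eqref{L} of $x$ and $y=xtn$ gives $t=\exp(2L(y)-2L(x))$. Both $\Im L(x)$ and $\Im L(y)$ lie in $\Omega_c$, so $t\in\cV$. The semisimple part of $tn$ is conjugate to $t$, and Lemma \ref{log} applies.
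\end{proof}

Whenever $x^{-1}y\in\cV$, define the \emph{segment} from $x$ to $y$ by
\[
x\#_ty=x\exp\bigl(t\log(x^{-1}y)\bigr),\qquad0\le t\le1 .
\]
It is a geodesic of $\GC$, it depends holomorphically on $(x,y)$, and $x\#_ty=y\#_{1-t}x$. Call a map of $\GC$ \emph{affine} if it is composed of translations $x\mapsto axb$, inversion, and holomorphic or antiholomorphic automorphisms. Since $\cU$ is stable under $-1$ and under all these automorphisms, affine maps commute with $\#_t$.

We call $A\subset\GC$ \emph{convex} if for all $x,y\in A$ the segment from $x$ to $y$ is defined and lies in $A$. Intersections and affine images of convex sets are convex. So is the set of points of a convex set fixed by an affine map. A nonempty convex set is contractible.

\subsection{Convexity}\hfill

\begin{proposition}\label{local}
Suppose that $x(t)=x\exp(tY)$ lies in $\cC$ for $t$ in an interval. Then $F_\lambda(x(t))$ is convex on that interval, for every dominant integral $\lambda$.
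\end{proposition}

\begin{proof}
It is enough to find, near each interior point $t_0$, a smooth function $\varphi\le F_\lambda\circ x$ with equality at $t_0$ and $\varphi''(t_0)\ge0$. Indeed, for $\epsilon>0$ the difference of $F_\lambda(x(t))+\epsilon t^2$ and an affine function then has no interior maximum.

Shift $t$ and apply a map $x\mapsto g^*xg$. We may then assume $t_0=0$ and $x(t)=u\exp(tZ)u$, where $u=\exp iX$ and $X\in\Omega_c$ is dominant. Choose root vectors with $e_\alpha^*=e_{-\alpha}$ and write
\[
Z=Z_0+\sum_{\alpha>0}(p_\alpha e_\alpha+q_\alpha e_{-\alpha}),\qquad Z_0\in\fj^\C .
\]
For $R=\sum_{\alpha>0}r_\alpha e_{-\alpha}$, still to be chosen, put
\[
\varphi(t)=\lambda\bigl(\Im L(e^{tR^*}x(t)e^{tR})\bigr).
\]
By \eqref{F} we have $\varphi\le F_\lambda\circ x$, with equality at $0$. Let $v=v_\lambda$. By \eqref{coef},
\[
2\varphi(t)=2\lambda(X)+\Im\log\langle e^{tA}e^{tZ}e^{tB}v,v\rangle ,
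\]
where
\begin{align*}
A&=\Ad(u^{-1})R^*=\textstyle\sum a_\alpha e_\alpha, & a_\alpha&=e^{-i\alpha(X)}\bar r_\alpha,\\
B&=\Ad(u)R=\textstyle\sum b_\alpha e_{-\alpha}, & b_\alpha&=e^{-i\alpha(X)}r_\alpha .
\end{align*}
Expand to second order, using $Av=B^*v=0$ and the orthogonality of weight spaces. The term $\lambda(Z_0)^2/2$ cancels in the logarithm, and
\[
\varphi''(0)=\sum_{\alpha>0}|e_{-\alpha}v|^2\,\Im\bigl(\tfrac12p_\alpha q_\alpha+a_\alpha q_\alpha+p_\alpha b_\alpha+a_\alpha b_\alpha\bigr).
\]
Fix $\alpha$, drop it from the notation, and let $s=\alpha(X)\in[0,\pi/2)$. With $w=e^{-is}p-e^{is}\bar q$, the imaginary part above equals
\begin{equation}\label{term}
\tfrac12\Im(pq)+\Im(wr)-|r|^2\sin2s .
\end{equation}
If $s>0$, the maximum of \eqref{term} over $r\in\C$ is
\[
\tfrac12\Im(pq)+\frac{|w|^2}{4\sin2s}=\frac{|p|^2+|q|^2-2\Re(pq)\cos2s}{4\sin2s}\ge0 .
\]
If $s=0$ and $w\ne0$, then \eqref{term} is unbounded above. If $s=0$ and $w=0$, then $p=\bar q$ and \eqref{term} vanishes. So each $r_\alpha$ can be chosen to make its term nonnegative.
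\end{proof}

\begin{theorem}\label{convex}
The domain $\cC$ is convex. For $x,y\in\cC$ and $\lambda$ dominant integral,
\[
F_\lambda(x\#_ty)\le(1-t)F_\lambda(x)+tF_\lambda(y),
\]
and the same inequality holds for $F$.
\end{theorem}

\begin{proof}
By Lemma \ref{quot} the segment is defined and continuous on the connected set $\cC\times\cC$. The pairs whose segment lies in $\cC$ form an open set containing the diagonal, and they satisfy the inequalities by Proposition \ref{local}. Let such pairs converge to $(x,y)\in\cC\times\cC$. Their segments lie in one set $\{F\le c\}$ with $c<\pi/2$. By Lemma \ref{proper} so does the segment from $x$ to $y$. Thus our set of pairs is also closed.
\end{proof}

\begin{BE} $\SU(1,1)$\hfill

Here $\GC=\SL(2,\C)$, and $\cC$ consists of the $x\in\GC$ with $x+x^*$ positive definite. The segment is the weighted geometric mean, and the convexity of $\cC$ is the matrix theorem of \cite{D15}; see also \cite{BKS20}.
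\end{BE}

\section{The Crown: Real Case}

\noindent
We realize the two quotients of $\wXi$ as fixed point sets in $\cC$. Define
\[
\iota(g\cdot o)=g\,\theta(g)^{-1},\qquad Q(g)=\sigma(g)^{-1}g,\qquad g\in\GC .
\]
The fibers of $Q$ are the cosets $Gg$, and
\begin{equation}\label{Q}
Q(g\gamma)=\sigma(\gamma)^{-1}Q(g)\gamma,\qquad Q(\exp iY)=\exp2iY\quad(Y\in\fg).
\end{equation}

We recall a standard fact. Let $s$ be an involution of a connected Lie group, and let the group act on the closed submanifold $\{x\mid s(x)=x^{-1}\}$ by $x\mapsto s(b)^{-1}xb$. Every orbit is open, and hence closed. Indeed, a point $x\exp Y$ of the submanifold, with $Y$ small, is reached from $x$ with $b=\exp(Y/2)$. Thus $\iota$ embeds $\GC/\KC$ as a component of $\{\theta(x)=x^{-1}\}$, and $Q$ embeds $G\backslash\GC$ as a component of $\{\sigma(x)=x^{-1}\}$. Both embeddings are totally geodesic.

\begin{theorem}\label{real}
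We have
\[
\iota(\Xi)=\{x\in\cC\mid\theta(x)=x^{-1}\},\qquad
\cS:=Q(\wXi)=\{x\in\cC\mid\sigma(x)=x^{-1}\}.
\]
Both sets are convex.
\end{theorem}

\begin{proof}
For $\gamma=g\exp(iX)k$ with $g\in G$, $X\in\Omega$, $k\in\KC$, we compute
\[
\iota(\gamma\cdot o)=g\exp(2iX)g^*,\qquad Q(\gamma)=k^*\exp(2iX)k .
\]
As $\Omega\subset\Omega_c$, each left side is contained in the right side. It is open there because $\wXi$ is open. It is closed in $\cC$ by Lemma \ref{proper}, because $F$ is continuous and $G$, $\KC$ are closed. The right sides are convex by Theorem \ref{convex}, hence connected.
\end{proof}

In particular the midpoint map of $G/K$ extends to a holomorphic map $\Xi\times\Xi\to\Xi$. Taking segments issuing from $e$ we obtain

\begin{corollary}\label{star}
The set $D=\frac12\log\iota(\Xi)$ is an $\Ad(K)$-invariant domain in $\fp^\C$, star-shaped about $0$. The map $Y\mapsto\exp(Y)\cdot o$ is biholomorphic from $D$ onto $\Xi$.
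\end{corollary}

\begin{remark}
The fixed set in $\Xi$ of a holomorphic or antiholomorphic automorphism commuting with $\theta$ is convex. So the identity components $(\Xi_h^\tau)_o$ and $(\Xi_h^\eta)_o$ of \cite[\S7]{OS20} are the full fixed sets, and the split-holomorphic crown is convex too.
\end{remark}

For $z=\gamma\cdot o\in\GC/\KC$ we record the elements that move $z$ into the crown. By \eqref{Q},
\begin{equation}\label{Sz}
\cS(z):=\{Q(g)\mid g\in\GC,\ g\cdot z\in\Xi\}=\sigma(\gamma)\,\cS\,\gamma^{-1}.
\end{equation}
This is an open subset of $Q(\GC)$, and $g\cdot z\in\Xi$ if and only if $Q(g)\in\cS(z)$. By Theorem \ref{real} it is convex. Hence for $z=(z_1,\dots,z_N)$ the set $\cS(z):=\bigcap_j\cS(z_j)$ is convex as well.

\begin{BE} $\SU(1,1)$, continued\hfill

The space $\GC/\KC$ consists of the pairs $(z,w)$ of distinct points of the Riemann sphere, and $\Xi=\{|z|<1<|w|\}$. The space $G\backslash\GC$ consists of the open round discs. A disc belongs to $\cS(z,w)$ when it contains $z$ and its closure omits $w$. Thus $\GC\cdot\Xi^N$ is the set of configurations in which some circle separates $z_1,\dots,z_N$ from $w_1,\dots,w_N$.
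\end{BE}

\section{Extension from $H$ to $\HC$}

\noindent
From now on $\HC$ is a closed, connected, $\sigma$-stable complex subgroup of $\GC$. We put $H=\HC\cap G$ and denote its Lie algebra by $\fh$. The group $H$ need not be connected. By \S2 the set $Q(\HC)\simeq H\backslash\HC$ is a closed real analytic submanifold of $\GC$. We say that $\HC$ is \emph{logarithmic} if
\[
\log\bigl(Q(\HC)\cap\cV\bigr)\subset\fh^\C .
\]
These logarithms always lie in $i\fg$, so the condition places them in $i\fh$. Clearly $\GC$ is logarithmic. Other examples, and a subgroup which is not, are in the appendix.

\begin{lemma}\label{seg}
Let $\HC$ be logarithmic and let $A\subset\GC$ be convex. Then $A\cap Q(\HC)$ is convex. The segment between two of its points $Q(h_1)$ and $Q(h_2)$, where $h_1,h_2\in\HC$, has the form $t\mapsto Q(\exp(itY)h_1)$ with $Y\in\fh$.
\end{lemma}

\begin{proof}
The affine map $x\mapsto\sigma(h_1)xh_1^{-1}$ takes the two points to $e$ and $Q(h_2h_1^{-1})$. So the latter lies in $\cV$, and its logarithm is $2iY$ with $Y\in\fh$. Now use \eqref{Q}.
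\end{proof}

\begin{theorem}\label{BHW}
The following are equivalent:
\begin{enumerate}
\item $\HC$ is logarithmic;
\item for every $N$, if $h\in\HC$ and both $z$ and $h\cdot z$ lie in $\Xi^N$, then $h=h_0\exp iY$ with $h_0\in H$, $Y\in\fh$, and $\exp(itY)\cdot z\in\Xi^N$ for $0\le t\le1$;
\item for every $z\in\Xi$ the set $H\backslash\{h\in\HC\mid h\cdot z\in\Xi\}$ is connected.
\end{enumerate}
\end{theorem}

\begin{proof}
To get (2) from (1), apply Lemma \ref{seg} to the points $e$ and $Q(h)$ of $\cS(z)$. Clearly (2) implies (3).

Assume (3). Let $h\in\HC$ and $Q(h)=\exp2iY$ with $2iY\in\cU$. Then $Y\in\fg$ and $h\in G\exp iY$. We claim that $\exp(iY)\cdot\Xi$ meets $\Xi$. This condition on $Y$ is open and $\Ad(G)$-invariant, and the semisimple part of $Y$ lies in the closure of $\Ad(G)Y$. So for the claim we may take $Y$ semisimple, and after conjugation $Y=Y_\fk+Y_\fp$ with commuting $Y_\fk\in\fk$, $Y_\fp\in\fp$. From $2iY\in\cU$ we get $\|Y_\fp\|<\pi$. Thus both points $\exp(\pm iY_\fp/2)\cdot o$ lie in $\Xi$, and $\exp iY$ takes one to the other.

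By the claim there is $z\in\Xi$ with $h\cdot z\in\Xi$. The real analytic manifold $\cS(z)\cap Q(\HC)$ is connected by (3), and it contains $e$ and $Q(h)$. It lies in $\cV$, since $\cS(z)$ is convex and contains $e$. On it the analytic map $\log$ takes values in $i\fh$ near $e$, hence everywhere. So $Y\in\fh$.
\end{proof}

\begin{corollary}\label{ext}
Let $\HC$ be logarithmic and act holomorphically on a complex manifold $M$. Every $H$-equivariant holomorphic map $f:\Xi^N\to M$ has a unique $\HC$-equivariant holomorphic extension to $\HC\cdot\Xi^N$. The same holds with $\wXi$ in place of $\Xi$.
\end{corollary}

\begin{proof}
It suffices to show $f(h\cdot z)=h\cdot f(z)$ when $z$ and $h\cdot z$ both lie in the domain of $f$. Write $h=h_0\exp iY$ as in Theorem \ref{BHW}. The map $w\mapsto\exp(-wY)\cdot f(\exp(wY)\cdot z)$ is holomorphic near the strip $0\le\Im w\le1$ and constant on $\R$. So it is constant.
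\end{proof}

For example, let $\beta$ be a continuous $H$-invariant $N$-linear form on irreducible Banach representations $\pi_1,\dots,\pi_N$ of $G$, and let $v_j$ be $K$-finite. Then $\beta(\pi_1(g_1)v_1,\dots,\pi_N(g_N)v_N)$ extends holomorphically from $G^N$ to $\HC\cdot\wXi^N$.

Convexity also shows that the extended crowns for all $N$ are determined by one of them.

\begin{corollary}\label{helly}
Let $\HC$ be logarithmic and $d=\dim H$. Then $(z_1,\dots,z_N)$ lies in $\HC\cdot\Xi^N$ if and only if any $d+2$ or fewer of the $z_j$ can be moved into $\Xi$ by a common element of $\HC$.
\end{corollary}

\begin{proof}
This is the usual proof of Helly's theorem. The sets $\cS(z_j)\cap Q(\HC)$ are open in a manifold of dimension $d$, and their intersections are empty or contractible. Take a minimal subfamily with empty intersection, and suppose it has $m\ge3$ members. By the nerve theorem its union has the homotopy type of $S^{m-2}$. Hence $m-2\le d$.
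\end{proof}

\section{The Extended Crown is Stein}

\noindent
In this section and the next we may take $N=1$. Indeed $\Xi^N$ is the crown of $(G/K)^N$, and the diagonal copy of a logarithmic subgroup is logarithmic in $\GC^N$. We work on $\GC$, where the action of $\HC$ is free.

\begin{lemma}\label{exh}
There are left $G$-invariant functions $f$ and $\psi$ on $\wXi$, with $f$ continuous and plurisubharmonic and $\psi$ smooth and strictly plurisubharmonic, such that $\rho=f+\psi$ has compact sublevel sets on $G\backslash\wXi$.
\end{lemma}

\begin{proof}
Let $f(\gamma)=-\log\bigl(\pi/2-F(\iota(\gamma\cdot o))\bigr)$. Choose an irreducible unitary representation $\pi_0$ of $G$ with injective differential. Choose a finite dimensional $K$-stable space $V_0$ of $K$-finite vectors annihilated by no nonzero element of $\fg^\C$. Put $\pi=\pi_0\oplus\overline{\pi_0}$ and $V=V_0\oplus\overline{V_0}$. Then $\KC$ acts on $V$ with determinant one and finite kernel, so $\KC\to\operatorname{End}V$ is proper. By Theorem \ref{known}(4) we may set
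\[
\psi(\gamma)=\bigl|\pi(\gamma)|_V\bigr|^2_{\mathrm{HS}} .
\]

Each $\pi(\gamma)$ is injective on $K$-finite vectors. For if $\pi(\gamma)v=0$, the extended orbit map of $v$ vanishes on the maximal totally real submanifold $G\gamma$, hence on all of $\wXi$. The derivative of $\gamma\mapsto\pi(\gamma)v$ along the left invariant field $Y\in\fg^\C$ is $\pi(\gamma)d\pi(Y)v$. So $\gamma\mapsto\pi(\gamma)|_V$ is a holomorphic immersion, and $\psi$ is strictly plurisubharmonic.

Let $\gamma=g\exp(iX)k$. A bound on $\rho(\gamma)$ bounds $f(\gamma)$ and $\psi(\gamma)$. The first bound confines $X$ to a compact subset of $\Omega$. There injectivity gives $\psi(\gamma)\ge m\,|k|_V|_{\mathrm{HS}}^2$ with $m>0$, so $k$ is confined to a compact set too.
\end{proof}

\begin{theorem}\label{stein}
If $\HC$ is logarithmic, then $\HC\cdot\wXi^N$ and $\HC\cdot\Xi^N$ are Stein for every $N$.
\end{theorem}

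\begin{proof}
Take $N=1$, and on $\widetilde E=\HC\cdot\wXi$ define
\[
u(\gamma)=\inf\{\rho(h\gamma)\mid h\in\HC,\ h\gamma\in\wXi\}.
\]
This function is bounded below and upper semicontinuous. Suppose $\gamma_n\to\gamma$ in $\GC$ and $\rho(h_n\gamma_n)\le c$. By Lemma \ref{exh} a subsequence of $Q(h_n\gamma_n)$ converges in $Q(\{\rho\le c\})$. By \eqref{Q} the corresponding $Q(h_n)$ converge, and their limit is $Q(h)$ for some $h\in\HC$ because $Q(\HC)$ is closed. Then $h\gamma\in\wXi$ and $\rho(h\gamma)\le c$. It follows that the sublevel sets of $u$ are closed in $\GC$. So $u$ is continuous and tends to $\infty$ at the boundary of $\widetilde E$.

We show that $u$ is plurisubharmonic, following \cite{Ki78,L85}. Let $\phi$ be a left $G$-invariant plurisubharmonic function and let $0\ne Y\in\fh$. Then $w\mapsto\phi(\exp(wY)\gamma)$ is subharmonic and depends only on $\Im w$. So
\begin{equation}\label{cvx}
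t\mapsto\phi(\exp(itY)\gamma)\ \text{ is convex,}
\end{equation}
with positive second derivative if $\phi$ is smooth and strictly plurisubharmonic.

Fix $c$ and $0<\delta<1$. Replace $f$ by an average $\int f(\gamma a)\chi(a)\,da$, where $\chi$ is a smooth probability density on $\GC$ supported close to $e$. This replaces $\rho$ by a function $\rho_\delta$ that is smooth, left $G$-invariant and strictly plurisubharmonic near $\{\rho\le c+3\}$, with $|\rho_\delta-\rho|<\delta$ on that set. For $u(\gamma)<c$ consider
\[
A_\gamma=\{Q(h)\mid h\in\HC,\ h\gamma\in\wXi,\ \rho(h\gamma)<c+3\}\subset\cS(\gamma\cdot o)\cap Q(\HC).
\]
By Lemma \ref{seg} and \eqref{cvx}, $A_\gamma$ is convex and $Q(h)\mapsto\rho_\delta(h\gamma)$ is strictly convex along its segments. This function attains its minimum $u_\delta(\gamma)$ in the compact subset where $\rho(h\gamma)\le c+2$. The minimum point is its only critical point, and is nondegenerate. By the implicit function theorem it depends smoothly on $\gamma$. So $u_\delta$ is smooth and $\HC$-invariant, and $|u_\delta-u|\le\delta$.

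Let $\gamma(w)$ be a holomorphic disc in $\{u<c\}$. Translating by $\HC$, assume that the minimum point for $\gamma(0)$ is $e$. For small $w$ it is then $Q(\exp iY(w))$, with $Y(w)\in\fh$ smooth and $Y(0)=0$. Put $Z=dY_0(i)+i\,dY_0(1)\in\fh^\C$, so that $\Im(wZ)=dY_0(w)$. Then $Q(\exp wZ)$ differs from the minimum point by $O(|w|^2)$. Therefore
\[
\rho_\delta(\exp(wZ)\gamma(w))=u_\delta(\gamma(w))+O(|w|^4).
\]
The left side is subharmonic, so the Laplacian of $u_\delta\circ\gamma$ at $0$ is nonnegative. Thus $u_\delta$ is plurisubharmonic. Letting $\delta\to0$ and then $c\to\infty$, we see that $u$ is too.

Adding to $u$ a strictly plurisubharmonic exhaustion of $\GC$, we get a continuous strictly plurisubharmonic exhaustion of $\widetilde E$. So $\widetilde E$ is Stein. It is the preimage of $\HC\cdot\Xi$ in $\GC$. Local holomorphic sections of $\GC\to\GC/\KC$ show that $\HC\cdot\Xi$ is locally Stein in the Stein manifold $\GC/\KC$. By the theorem of Docquier and Grauert \cite{DG60} it is Stein.
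\end{proof}

\section{Descent to the Quotient}

\noindent
In this section $\HC$ is a reductive algebraic subgroup. We show that its orbits cannot degenerate out of the extended crown. As in \cite{HS04}, we do this with one-parameter subgroups.

For a cocharacter $\lambda:\C^*\to\GC$ let $P(\lambda)$ be the parabolic subgroup of those $g$ for which $\lambda(t)g\lambda(t)^{-1}$ converges. All limits are taken as $t\to0$. The centralizer of $\lambda$ is $P(\lambda)\cap P(\lambda^{-1})$. Write $\lambda\sim\mu$ if $\lambda(t)\mu(t)^{-1}$ converges in $\GC$. This holds exactly when $\mu$ is conjugate to $\lambda$ under $P(\lambda)$; indeed the limit $g$ satisfies $\lambda(s)g\mu(s)^{-1}=g$ for all $s$. Equivalent cocharacters have the same parabolic subgroup, and commuting equivalent cocharacters are equal. Since $\GC=UP(\lambda)$, every cocharacter is equivalent to one that maps $S^1$ into $U$. Finally put $\bar\lambda(t)=\sigma(\lambda(\bar t))$.

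\begin{lemma}\label{cochar}
Let $z\in\Xi$, and let $\lambda$ be a cocharacter of $\HC$ such that $\lambda(t)\cdot z$ converges in $\GC/\KC$. Then $\HC$ has a cocharacter $\nu\sim\lambda$ with $\nu(S^1)\subset G$.
\end{lemma}

\begin{proof}
Let $x=\iota(z)\in\cC$, and choose $\mu\sim\theta\circ\lambda$ with $\mu(S^1)\subset U$. By hypothesis $\lambda(t)x\mu(t)^{-1}$ converges. Now $\mu$ is $U$-conjugate to a dominant cocharacter, and $\cC$ is stable under conjugation by $U$. So \eqref{L} gives $x=np$ with $n\in P(\mu^{-1})$ and $p\in P(\mu)$. Then $\lambda(t)n\mu(t)^{-1}$ converges, which means that $\nu:=n\mu n^{-1}$ is equivalent to $\lambda$. Applying $\sigma\theta$ to $\theta\circ\lambda\sim\mu$ gives $\bar\lambda\sim\mu^{-1}\sim\nu^{-1}$. Hence the centralizer of $\nu$ is the $\sigma$-stable group
\[
\LC=P(\lambda)\cap P(\bar\lambda).
\]

The parabolic subgroups $P(\lambda)\cap\HC$ and $P(\bar\lambda)\cap\HC$ of $\HC$ contain a common maximal torus. Conjugate $\lambda$ into this torus by an element of $P(\lambda)\cap\HC$. The result is equivalent to $\nu$ and lies in $\LC$, so it equals $\nu$. Thus $\nu$ is a cocharacter of $\HC$. Likewise $\bar\nu$ lies in $\LC$ and $\bar\nu\sim\bar\lambda\sim\nu^{-1}$. So $\bar\nu=\nu^{-1}$, which says that $\nu(S^1)\subset G$.
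\end{proof}

Let $Z=(\GC/\KC)^N$, an affine variety, and let $p:Z\to Z/\!\!/\HC$ be the quotient defined by the invariant regular functions.

\begin{theorem}\label{sat}
Let $\HC$ be reductive and put $B=p(\Xi^N)$.
\begin{enumerate}
\item $B$ is open and $\HC\cdot\Xi^N=p^{-1}(B)$.
\item If $\HC$ is also logarithmic, then $B$ is Stein and $p^*:\mathcal O(B)\to\mathcal O(\Xi^N)^H$ is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N=1$ and $z\in\Xi$. The fiber of $p$ through $z$ contains one closed orbit, and it lies in the closure of every orbit in the fiber. As $\HC\cdot\Xi$ is open and invariant, it contains the fiber once it meets the closed orbit. By the Hilbert--Mumford criterion \cite{B71}, the closed orbit contains $\lim\lambda(t)\cdot z$ for some cocharacter $\lambda$ of $\HC$. It then also contains $z_0=\lim\nu(t)\cdot z$, with $\nu$ as in Lemma \ref{cochar}. Translating by an element of $G$, we may assume $\nu(S^1)\subset K$ in proving that $z_0\in\Xi$.

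Write $z=\exp(Y)\cdot o$ with $Y\in D$, as in Corollary \ref{star}. The points $\iota(\nu(t)\cdot z)$ are conjugates of $\exp2Y$, so their limit lies in $\cV$ by Lemma \ref{log}. Therefore $Y(t)=\Ad(\nu(t))Y$ extends holomorphically to $t=0$. Consider the analytic discs $\{sY(t)\mid|t|\le1\}$ for $0\le s\le1$. Their boundaries stay in a compact subset of $D$, because $D$ is star-shaped and $K$-invariant. The disc for $s=0$ lies in $D$. Also $D\simeq\Xi$ is Stein, by Theorem \ref{stein} for the trivial group. The continuity principle gives $Y(0)\in D$, that is, $z_0\in\Xi$.

Thus $\HC\cdot\Xi=p^{-1}(B)$. For any $p$-saturated open set $E$, the image $p(E)$ is open, $\mathcal O(E)^{\HC}=p^*\mathcal O(p(E))$, and $p(E)$ is Stein if $E$ is \cite{Sn82,He91}. The rest now follows from Corollary \ref{ext} and Theorem \ref{stein}.
\end{proof}

In case (2), given a sequence in $\HC\cdot\Xi^N$ that tends to a boundary point, some invariant holomorphic function is unbounded on it. So the extended crown is exactly the common domain of the $H$-invariant holomorphic functions on $\Xi^N$.

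\section{Real Bounded Symmetric Domains}

\noindent
We take up the setting of \cite{OS20}. Let $\cD_h=G_h/K_h$ be a bounded symmetric domain, with $\GC_h$ simply connected. The previous sections will be applied to $G_h$. Let $\cP_\pm=\GC_h/\KC_h\mathbb P_{\pm}$ be the two opposite flag manifolds. The $G_h$-orbit of the base point of $\cP_-$ is $\cD_h$; denote that of $\cP_+$ by $\overline{\cD}_h$. Then $\GC_h/\KC_h$ is the open $\GC_h$-orbit in $\cP_-\times\cP_+$, and by \cite{BHH03,KS05} the crown is
\begin{equation}\label{herm}
\Xi_h=\cD_h\times\overline{\cD}_h .
\end{equation}

Let $\tau$ be an involution of $G_h$ that commutes with the Cartan involution and acts antiholomorphically on $\cD_h$. Its fixed set is a real bounded symmetric domain, with group $G_h^\tau$. The holomorphic extension of $\tau$ interchanges $\mathbb P_+$ and $\mathbb P_-$. So it induces an isomorphism $\tau:\cP_-\to\cP_+$ taking $\cD_h$ onto $\overline{\cD}_h$. Put
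\[
Z_\tau=\{z\in\cP_-\mid(z,\tau z)\in\GC_h/\KC_h\}.
\]
This is a Zariski open subset of the compact dual. The map $j(z)=(z,\tau z)$ is a closed $\GC_h^\tau$-equivariant embedding of $Z_\tau$ into $\GC_h/\KC_h$, so $Z_\tau$ is affine.

\begin{theorem}\label{bsd}
Let $\HC=\GC_h^\tau$, or more generally let $\HC\subset\GC_h^\tau$ be logarithmic in $\GC_h$. Put $H=\HC\cap G_h$. For every $N$:
\begin{enumerate}
\item Theorem \ref{BHW}(2) and Corollaries \ref{ext} and \ref{helly} hold with $\cD_h$ in place of $\Xi$;
\item the domain $\HC\cdot\cD_h^N\subset Z_\tau^N$ is Stein;
\item if $\HC$ is reductive, this domain is saturated for $Z_\tau^N\to Z_\tau^N/\!\!/\HC$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\GC_h^\tau$ is logarithmic by Proposition \ref{list}. Apply $j$ in each factor. By \eqref{herm} we have $j^{-1}(\Xi_h^N)=\cD_h^N$, and so $j^{-1}(\HC\cdot\Xi_h^N)=\HC\cdot\cD_h^N$. Theorem \ref{BHW}(2) and Corollary \ref{helly} pull back by $j$, and the proof of Corollary \ref{ext} uses only the former. The map $j$ identifies $\HC\cdot\cD_h^N$ with a closed submanifold of $\HC\cdot\Xi_h^N$, so (2) follows from Theorem \ref{stein}. Invariant regular functions pull back by $j$, so (3) follows from Theorem \ref{sat}.
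\end{proof}

\begin{corollary}\label{tubes}
Let $C\subset V$ be a symmetric cone and $T_C=V+iC$. Then $\HC\cdot T_C^N$ is a domain of holomorphy in $(V^\C)^N$ for every $N$ in each of these cases:
\begin{enumerate}
\item $\HC$ is the complexification of the connected automorphism group of $C$;
\item $\HC$ is the complexification of a connected unipotent group of automorphisms of $C$;
\item $C$ is the Lorentz cone, and $\HC$ is any connected algebraic subgroup of the complex Lorentz group that is defined over $\R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Realize $\cD_h$ as $T_C$, with $V^\C$ an open cell in $\cP_-$, and let $\tau$ be induced by $z\mapsto-\bar z$. On $\GC_h$ this is conjugation by $z\mapsto-z$, and $\GC_h^\tau$ acts linearly on $V^\C$, with finite kernel, as the group in (1). The connected subgroups of $\GC_h^\tau$ corresponding to (1)--(3) are logarithmic, by Proposition \ref{list} and Corollary \ref{rankone}. Apply Theorem \ref{bsd}.
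\end{proof}

Case (1) includes the three series of matrix cones and the exceptional cone. In case (3), the full Lorentz group gives the theorem of \cite{Z98,HS04}, and its unipotent subgroups give that of \cite{Ku26}.

\section{Jost Points}

\noindent
We return to a general $G$ and take $\HC=\GC$. Let $h\in\fp$ be an Euler element, that is, $h\ne0$ and the eigenvalues of $\ad h$ are $0$ and $\pm1$. Put
\[
a=\exp(-\pi ih/2),\qquad M=Ga\cdot o\subset\partial\Xi .
\]
For simple $G$ this orbit is a noncompactly causal symmetric space \cite{GK02b}. For $h'\in\Ad(G)h$ let
\[
W(h')=\{x\in M\mid\exp(ith')\cdot x\in\Xi\ \text{ for }0<t<\pi\}.
\]
This is the KMS wedge domain studied by Neeb and \'Olafsson \cite{NO23} and by Morinelli, Neeb and \'Olafsson \cite{MNO24}.

\begin{theorem}\label{jost}
A point $(x_1,\dots,x_N)\in M^N$ lies in $\GC\cdot\Xi^N$ if and only if there is $h'\in\Ad(G)h$ with $x_1,\dots,x_N\in W(h')$.
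\end{theorem}

\begin{proof}
The condition is clearly sufficient. For the converse, note that $\zeta=a^{-4}=\exp2\pi ih$ is central. So $s(q)=\zeta q^{-1}$ is an affine involution of $\GC$. Conjugation by $a^2\in U$ preserves $\cC$ and commutes with $\sigma$, so it preserves $\cS$ by Theorem \ref{real}. Inversion preserves $\cS$ too. Hence
\[
s(a^{-1}\cS a^{-1})=a^{-3}\cS a=a^{-1}\cS a^{-1}.
\]
For $x=ga\cdot o\in M$, formula \eqref{Sz} reads $\cS(x)=ga^{-1}\cS a^{-1}g^{-1}$. Thus $s$ preserves each $\cS(x)$.

By hypothesis the convex set $\bigcap_j\cS(x_j)$ contains a point $q$. It then contains $m=q\#_{1/2}s(q)$, which is fixed by $s$. So $m^2=\zeta$.

Let $x=ga\cdot o$ be one of the $x_j$. For $0<\epsilon<\pi$ the point $q_\epsilon=g\exp(2i\epsilon h)g^{-1}$ lies in $\cS(x)$. For small $\epsilon$ so does $q_{\epsilon/2}\,m\,q_{\epsilon/2}$, since $\cS(x)$ is open in $Q(\GC)$. The segment between these two points is defined, so $q_{\epsilon/2}^{-1}\,m\,q_{\epsilon/2}\in\cV$, and $m\in\cV$. As $\sigma(m)=m^{-1}$, we have $\log m=\pi ih'$ with $h'\in\fg$.

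Since $\exp2\pi ih'=\zeta$ is central, $\ad h'$ is diagonalizable with integer eigenvalues. Since $\pi ih'\in\cU$, these have absolute value at most one. So $h$ and $h'$ are conjugate under $G$ to dominant elements of $\fa$ lying in the closed alcove. Both give $\zeta$ under $X\mapsto\exp2\pi iX$, so they differ by an element of the coroot lattice and are equal. Thus $h'\in\Ad(G)h$.

Transport $F$ to $\cS(x)$ by $F_x(y)=F(ag^{-1}yga)$. For $0<t\le1$, Theorem \ref{convex} gives
\[
F_x(q_\epsilon\#_tm)\le(1-t)\pi/2+tF_x(m)<\pi/2 .
\]
The bound is independent of $\epsilon$. Letting $\epsilon\to0$ and using Lemma \ref{proper} and Theorem \ref{real}, we find $\exp(t\pi ih')\in\cS(x)$. Applying $s$ replaces $t$ by $2-t$, so this holds for $0<t<2$. As $\exp(t\pi ih')=Q(\exp(t\pi ih'/2))$, we conclude that $x\in W(h')$.
\end{proof}

\begin{BE} $\SU(1,1)$, concluded\hfill

Here $M$ is two-dimensional de Sitter space, the set of pairs of distinct points of the unit circle. The wedges are the sets $I\times I'$, with $I$ an open arc and $I'$ the interior of its complement. Theorem \ref{jost} says that points $z_j$ and $w_j$ of the unit circle are separated by some circle exactly when they lie in complementary arcs.
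\end{BE}

\appendix
\section{The Logarithmic Subgroups}

\begin{proposition}\label{list}
The following subgroups are logarithmic:
\begin{enumerate}
\item the identity component of the group fixed by any set of holomorphic automorphisms of $\GC$ that commute with $\sigma$;
\item every $\sigma$-stable unipotent algebraic subgroup;
\item the complex Lorentz group $\mathrm{Spin}(n,\C)$ in the complexification $\mathrm{Spin}(n+2,\C)$ of the conformal group, where $\fg=\mathfrak{so}(2,n)$, $n\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), note that $\log$ commutes with automorphisms. For (2), every element is the exponential of a nilpotent element of $\fh^\C$, and nilpotent elements lie in $\cU$.

In (3), $\fh^\C$ is the annihilator of two vectors of $\C^{n+2}$. Every nonzero weight of $\C^{n+2}$ is half the sum of two roots. So for $Y\in\cU$ the eigenvalues of $Y$ on $\C^{n+2}$ have imaginary part in $(-2\pi,2\pi)$. Hence $Y$ annihilates every vector fixed by $\exp Y$.
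\end{proof}

For algebraic subgroups the condition has to be checked only on split tori. Call $X\in\fg$ hyperbolic if $\ad X$ is diagonalizable over $\R$.

\begin{proposition}\label{crit}
Let $\HC$ be algebraic. Then $\HC$ is logarithmic if and only if $\log(\exp2iX)\in\fh^\C$ for every hyperbolic $X\in\fh$ with $\exp2iX\in\cV$.
\end{proposition}

\begin{proof}
Only sufficiency needs proof. Let $x=\exp2iY\in Q(\HC)$ with $2iY\in\cU$. Write $Y=Y_h+Y_e+Y_n$ with commuting hyperbolic, elliptic and nilpotent parts in $\fg$. Then $\exp2iY_e$ and $\exp2iY_n$ are the hyperbolic and unipotent parts of $x$. As $\HC$ is algebraic, $Y_e$ and $Y_n$ lie in $\fh$. By \eqref{Q} the elliptic element $x_0=\exp2iY_h$ lies in $Q(\HC)$, and $\log x_0=2iY_h$. It remains to write $x_0=\exp2iX$ with $X\in\fh$ hyperbolic.

The Zariski closure of the group generated by $x_0$ is reductive and $\sigma$-stable. So it lies in a $\sigma$-stable Levi subgroup $\LC$ of $\HC$ \cite{Mo56}. Projecting onto $\LC$ gives $x_0\in Q(\LC)$. The elements $x_0$ and $\sigma$ generate a relatively compact subgroup of $\LC\rtimes\langle\sigma\rangle$. Hence $x_0$ lies in a $\sigma$-stable maximal compact subgroup $U_1$ of $\LC$.

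The polar decomposition of the symmetric pair $(\LC,\LC\cap G)$ reads
\[
\LC=(\LC\cap G)\exp\bigl(i(\fu_1\cap\fg)\bigr)\,U_1 .
\]
So $x_0=\sigma(u)^{-1}\exp(2iS)\,u$ with $u\in U_1$ and $S\in\fu_1\cap\fg$. Since $x_0\in U_1$ we get $S=0$. Thus $x_0$ lies in the compact connected symmetric space $Q(U_1)=\exp(\fu_1\cap i\fg)$. Therefore $x_0=\exp2iX$ with $X\in\fh\cap i\fu_1$, and such an $X$ is hyperbolic.
\end{proof}

\begin{corollary}\label{rankone}
Let $\HC_1$ be logarithmic, and suppose that commuting hyperbolic elements of $\fh_1$ are proportional. Then every connected $\sigma$-stable algebraic subgroup $\HC\subset\HC_1$ is logarithmic. This applies to the Lorentz group, and to $\HC_1=\GC$ when $G$ has real rank one.
\end{corollary}

\begin{proof}
Let $0\ne X\in\fh$ be hyperbolic with $\exp2iX\in\cV$, and write $\log(\exp2iX)=2iY$. Then $Y\in\fh_1$. It is hyperbolic because $\exp2iY$ is elliptic, and it commutes with $X$ because $\log$ commutes with conjugation. So $Y\in\R X\subset\fh$.
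\end{proof}

\begin{example}
The condition cannot be omitted. Let $T_C$ be the tube of complex $n\times n$ matrices with positive definite imaginary part, $n\ge3$. Let $\HC=\SL(n,\C)\times\SL(n,\C)$ act by left and right multiplication, so that $H\simeq\SL(n,\C)$ acts by $z\mapsto gzg^*$. The function $\log\det z$ is holomorphic and $H$-invariant on $T_C$. For small $\epsilon>0$ the scalar matrices $e^{i\epsilon}$ and $e^{i\epsilon+2\pi i/n}$ lie in $T_C$ and in the same $\HC$-orbit, but the two values of $\log\det$ differ by $2\pi i$. So this function has no $\HC$-invariant extension, and $\HC$ is not logarithmic. In rank three or more the dilations therefore cannot in general be left out of the group, as they are for the future tube.
\end{example}

\begin{thebibliography}{WCKQ20}

\bibitem[AG90]{AG90} D. Akhiezer and S. Gindikin, \emph{On Stein extensions of real symmetric spaces}, Math. Ann. 286 (1990), 1--12.

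\bibitem[BKS20]{BKS20} Y. Bedrani, F. Kittaneh and M. Sababheh, \emph{From positive to accretive matrices}, arXiv:2002.11090.

\bibitem[B71]{B71} D. Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. 93 (1971), 459--475.

\bibitem[BHH03]{BHH03} D. Burns, S. Halverscheid and R. Hind, \emph{The geometry of Grauert tubes and complexification of symmetric spaces}, Duke Math. J. 118 (2003), 465--491.

\bibitem[DG60]{DG60} F. Docquier and H. Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. 140 (1960), 94--123.

\bibitem[D15]{D15} S. Drury, \emph{Principal powers of matrices with positive definite real part}, Linear Multilinear Algebra 63 (2015), 296--301.

\bibitem[GK02a]{GK02a} S. Gindikin and B. Kr\"otz, \emph{Invariant Stein domains in Stein symmetric spaces and a nonlinear complex convexity theorem}, Int. Math. Res. Not. 2002, no. 18, 959--971.

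\bibitem[GK02b]{GK02b} S. Gindikin and B. Kr\"otz, \emph{Complex crowns of Riemannian symmetric spaces and non-compactly causal symmetric spaces}, Trans. Amer. Math. Soc. 354 (2002), 3299--3327.

\bibitem[HW57]{HW57} D. Hall and A. S. Wightman, \emph{A theorem on invariant analytic functions with applications to relativistic quantum field theory}, Mat.-Fys. Medd. Danske Vid. Selsk. 31 (1957), no. 5.

\bibitem[He91]{He91} P. Heinzner, \emph{Geometric invariant theory on Stein spaces}, Math. Ann. 289 (1991), 631--662.

\bibitem[He98]{He98} P. Heinzner, \emph{The minimum principle from a Hamiltonian point of view}, Doc. Math. 3 (1998), 1--14.

\bibitem[HS04]{HS04} P. Heinzner and P. Sch\"utzdeller, \emph{The extended future tube conjecture for $\SO(1,n)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 39--52.

\bibitem[Hu02]{Hu02} A. Huckleberry, \emph{On certain domains in cycle spaces of flag manifolds}, Math. Ann. 323 (2002), 797--810.

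\bibitem[J65]{J65} R. Jost, \emph{The General Theory of Quantized Fields}, Amer. Math. Soc., 1965.

\bibitem[Ki78]{Ki78} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem[KO08]{KO08} B. Kr\"otz and E. Opdam, \emph{Analysis on the crown domain}, Geom. Funct. Anal. 18 (2008), 1326--1421.

\bibitem[KS04]{KS04} B. Kr\"otz and R. J. Stanton, \emph{Holomorphic extensions of representations: (I) automorphic functions}, Ann. of Math. 159 (2004), 641--724.

\bibitem[KS05]{KS05} B. Kr\"otz and R. J. Stanton, \emph{Holomorphic extensions of representations: (II) geometry and harmonic analysis}, Geom. Funct. Anal. 15 (2005), 190--245.

\bibitem[Ku26]{Ku26} M. Kukol, \emph{Extended future tube conjecture for unipotent subgroups}, arXiv:2609.10214.

\bibitem[LT66]{LT66} M. Lazard and J. Tits, \emph{Domaines d'injectivit\'e de l'application exponentielle}, Topology 4 (1966), 315--322.

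\bibitem[L85]{L85} J.-J. Loeb, \emph{Action d'une forme r\'eelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques}, Ann. Inst. Fourier 35 (1985), no. 4, 59--97.

\bibitem[Ma03]{Ma03} T. Matsuki, \emph{Stein extensions of Riemann symmetric spaces and some generalization}, J. Lie Theory 13 (2003), 565--572.

\bibitem[MN\'O24]{MNO24} V. Morinelli, K.-H. Neeb and G. \'Olafsson, \emph{Modular geodesics and wedge domains in non-compactly causal symmetric spaces}, arXiv:2307.00798.

\bibitem[Mo56]{Mo56} G. D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.

\bibitem[N\'O23]{NO23} K.-H. Neeb and G. \'Olafsson, \emph{Wedge domains in non-compactly causal symmetric spaces}, arXiv:2205.07685.

\bibitem[\'OS20]{OS20} G. \'Olafsson and R. J. Stanton, \emph{Extensions of real bounded symmetric domains}, J. Funct. Anal. 279 (2020).

\bibitem[Sn82]{Sn82} D. Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. 259 (1982), 79--97.

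\bibitem[WCKQ20]{WCKQ20} D. Wang, W. Chen, S. Z. Khong and L. Qiu, \emph{On the phases of a complex matrix}, arXiv:1904.07211.

\bibitem[Z98]{Z98} X. Zhou, \emph{A proof of the extended future tube conjecture}, Izv. Math. 62 (1998), 201--213.

\bibitem[Z02]{Z02} X. Zhou, \emph{Some results related to group actions in several complex variables}, Proc. ICM Beijing 2002, arXiv:math/0304337.

\end{thebibliography}

\end{document}
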